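\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb C}
\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}\def\cG{{\mathcal G}}\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}
\def\At{{\widetilde A}}\def\Gt{{\widetilde\Gamma}}\def\Nt{{\widetilde N}}
\def\Jt{{\widetilde J}}\def\Qt{{\widetilde Q}}\def\Pt{{\widetilde\Psi}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Poles of $M$-functions and spectra of extensions]{Poles of $M$-functions and spectra of non-selfadjoint extensions: a sharp criterion and a complete converse}
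\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an extension $A_B$ of an adjoint pair of operators we give necessary and sufficient conditions for a pole of the $M$-function to be an isolated eigenvalue with the unique continuation property, and recover its Jordan structure. No auxiliary boundary condition is needed. We then determine, for arbitrary separable boundary spaces, all pairs of a function and a closed set which occur as the $M$-function and the spectrum of a simple boundary triplet. It follows that the topological condition in the first result cannot be weakened for any closed set, and cannot be replaced by any condition on the $M$-function. A Schr\"odinger operator with bounded potential shows that it is needed for differential operators too.
\end{abstract}

\maketitle

\section{Introduction}

Boundary triplets for adjoint pairs were developed by Lyantze and Storozh \cite{LS}, and their Weyl functions by Malamud and Mogilevskii \cite{MM}. A basic question is how much of the spectrum of an extension $A_B$ can be read off from its $M$-function $M_B$. For selfadjoint extensions of simple symmetric operators all of it can; see Behrndt and Rohleder \cite{BR}. For adjoint pairs, Brown, Marletta, Naboko and Wood \cite[Theorem 4.10]{BMNW} proved that $\mu$ is an isolated eigenvalue of finite algebraic multiplicity if and only if it is a pole of $M_B$ of finite multiplicity, and that the pole orders agree. They assume that $\mu\in\rho(A_C)\cap\rho(A_{B\pm C})$ for some other boundary condition $C$.

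Brown, Grubb and Wood \cite{BGW} treated all closed extensions, at points in the resolvent set of one reference operator. Index formulae and Jordan chains were studied by Behrndt, Gesztesy, Holden and Nichols \cite{BGHN} and by Behrndt and ter Elst \cite{BtE}. Without a reference operator, Brown, Hinchcliffe, Marletta, Naboko and Wood \cite[Theorem 3.6]{BHMNW} showed that analyticity of $M_B$ implies analyticity of the resolvent bordered by projections onto the detectable subspaces. There the point is assumed to be isolated and the resolvent set to have finitely many components. A related statement for cyclic operators is in Egorova and Golinskii \cite[Lemma 5.1]{EG}.

Some hypothesis is unavoidable. The $M$-function determines a simple pair only up to weak similarity, which need not preserve the spectrum; see Hassi, Malamud and Mogilevskii \cite{HMM}. In systems theory this is the failure of spectral minimality, studied by Baras, Brockett and Fuhrmann \cite{BBF}. Operator realisations of holomorphic functions are classical \cite{BGKR,Mit}, and realisations of scalar functions on arbitrary open sets appear in recent work of Hansmann \cite{Han}. The spectrum of a realisation can always be enlarged by adding a direct summand, but this destroys simplicity. We know of no earlier description of the spectra of the simple triplets with a given $M$-function.

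The results of this paper are as follows.
\begin{itemize}
\item[i.] The correspondence between poles and eigenvalues holds under a unique continuation condition and a topological condition. Both are also necessary, and both follow from the hypothesis of \cite{BMNW}. The whole Jordan structure is recovered (Theorem \ref{main}).
\item[ii.] All pairs $(M_B,\sigma(A_B))$ arising from simple triplets are characterised (Theorem \ref{converse}). For a finite-dimensional boundary space the conditions are elementary (Corollary \ref{finite}).
\item[iii.] Given a closed set $K$ and $\mu\in\partial K$, the correspondence holds at $\mu$ for all simple triplets with spectrum $K$ if and only if every neighbourhood of $\mu$ contains a component of $K$ (Corollary \ref{sharp}). Every pole of every simple triplet is non-isolated in the spectrum of another simple triplet with the same $M$-function (Corollary \ref{ray}).
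\item[iv.] The correspondence fails for $-d^2/dx^2+e^{i\sqrt{x+1}}$ on the half-line.
\end{itemize}
The proof of i.\ uses Riesz projections, as in \cite{BHMNW,EG}, and the factorisation of Hankel matrices familiar from systems theory \cite{BGKR}. The main work lies in ii. It rests on a Hilbert norm assembled from the $K$-functionals of real interpolation \cite{BL}.

\section{Setting and notation}

We work under the following assumptions.
\begin{enumerate}
\item $A$ and $\At$ are closed, densely defined operators in a Hilbert space $H$, with $A\subseteq\At^*$.
\item A boundary triplet is given. That is, $(\Gamma_1,\Gamma_2):D(\At^*)\to\cH\oplus\cK$ and $(\Gt_1,\Gt_2):D(A^*)\to\cK\oplus\cH$ are surjective and bounded in the graph norms, their kernels are $D(A)$ and $D(\At)$, and
\begin{equation}\label{green}
(\At^*u,v)-(u,A^*v)=(\Gamma_1u,\Gt_2v)-(\Gamma_2u,\Gt_1v).
\end{equation}
\item $B\in\cL(\cK,\cH)$, $\Gamma=\Gamma_1-B\Gamma_2$, $A_B=\At^*|_{\ker\Gamma}$, and $\lambda_0\in\rho(A_B)$.
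\end{enumerate}
For $\lambda\in\rho(A_B)$ put
\[
R_\lambda=(A_B-\lambda)^{-1},\quad S_\lambda=\bigl(\Gamma|_{\ker(\At^*-\lambda)}\bigr)^{-1},\quad C_\lambda=\Gamma_2R_\lambda,\quad M_B(\lambda)=\Gamma_2S_\lambda .
\]
By \cite[Section 3]{BMNW} these operators are bounded, $A_B^*$ is the restriction of $A^*$ to $\ker(\Gt_1-B^*\Gt_2)$, and
\begin{equation}\label{S}
S_\lambda=S_{\lambda_0}+(\lambda-\lambda_0)R_\lambda S_{\lambda_0}.
\end{equation}
Thus each statement about $A_B$ has a counterpart for $A_B^*$.

\begin{definition}
Let $\Sigma$ be the closed set of those $\lambda$ for which $A-\lambda$ or $\At-\overline\lambda$ is not bounded below. Let
\[
N=\bigcap_{\lambda\in\rho(A_B)}\ker C_\lambda,\qquad
\Nt=\bigcap_{\lambda\in\rho(A_B)}(\Ran S_\lambda)^\perp .
\]
The triplet, with the given $B$, is \emph{simple} if $N=\Nt=\{0\}$.
\end{definition}

The set $\Sigma$ depends only on the pair and lies in every $\sigma(A_C)$. We have $\ker C_\lambda=\Ran(A-\lambda)$ and $(\Ran S_\lambda)^\perp=\Ran(\At-\overline\lambda)$. So $N$ and $\Nt$ are counterparts of each other; they are the orthogonal complements of the detectable subspaces of \cite{BHMNW}.

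A \emph{node} is a triple of bounded operators $R:H\to H$, $b:\cH\to H$, $c:H\to\cK$. Its \emph{transfer function} is $c(w-R)^{-1}b$. We shall use the condition
\begin{equation}\label{dense}
Rx=bh\ \Longrightarrow\ x=0,\ h=0;\qquad R^*x=c^*k\ \Longrightarrow\ x=0,\ k=0.
\end{equation}

\begin{lemma}\label{node}
The node $(R,b,c)=(R_{\lambda_0},S_{\lambda_0},C_{\lambda_0})$ satisfies \eqref{dense}, $b$ is bounded below and $c$ is surjective. With $w=(\lambda-\lambda_0)^{-1}$,
\begin{equation}\label{transfer}
S_\lambda=w(w-R)^{-1}b,\quad C_\lambda=wc(w-R)^{-1},\quad M_B(\lambda)=M_B(\lambda_0)+c(w-R)^{-1}b .
\end{equation}
Conversely, every node with these three properties arises in this way from an adjoint pair and a triplet, for any prescribed $\lambda_0$, $B$ and $M_B(\lambda_0)$.
\end{lemma}

\begin{proof}
Since $\Gamma b=I$ and $\Gamma R=0$, the operator $b$ is bounded below and the first half of \eqref{dense} holds. Since $\Gamma_2D(A_B)=\cK$, the operator $c$ is surjective. If $R^*x=c^*k$, then $x$ is orthogonal to $R\ker c=D(A)$, so $x=0$ and then $k=0$. Formulae \eqref{transfer} follow from \eqref{S} and $R_\lambda=wR(w-R)^{-1}$.

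For the converse define $A$ on $R\ker c$ by $(A-\lambda_0)Rx=x$, and $\At$ on $R^*\ker b^*$ by $(\At-\overline{\lambda_0})R^*y=y$. These operators are closed. They are densely defined by \eqref{dense}, because $b$ and $c^*$ have closed ranges. The equation $(\At^*-\lambda_0)u=x$ means $u-Rx\perp\ker b^*$, that is, $u=Rx+bh$. Likewise $(A^*-\overline{\lambda_0})v=y$ means $v=R^*y+c^*k$. Given $M_0\in\cL(\cH,\cK)$, put
\[
\Gamma_1u=h,\quad \Gamma_2u=cx+M_0h,\quad \Gt_1v=-k,\quad \Gt_2v=-b^*y-M_0^*k .
\]
Both sides of \eqref{green} equal $(cx,k)-(h,b^*y)$. The remaining requirements hold because $b,c^*$ are bounded below and $c,b^*$ are surjective. This settles the case $B=0$. In general add $B\Gamma_2$ to $\Gamma_1$ and $B^*\Gt_2$ to $\Gt_1$.
\end{proof}

\section{Poles of the $M$-function and poles of the resolvent}

\begin{definition}
Let $\mu\in\partial\sigma(A_B)$. We call $M_B$ \emph{meromorphic at $\mu$} if there are a disc $U$ centred at $\mu$ and a series $\sum_{j\geq-n}M_j(\lambda-\mu)^j$, norm convergent in $U\setminus\{\mu\}$, which equals $M_B$ on $U\cap\rho(A_B)$. The coefficients are then unique. If $n\geq1$ and $M_{-n}\neq0$, then $\mu$ is a \emph{pole of order $n$}. With $M_j=0$ for $j<-n$, put
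\[
\mathsf H_k=\bigl(M_{-i-j-k-1}\bigr)_{i,j=0}^{n-1},\qquad k\geq0 .
\]
The \emph{multiplicity} of the pole is $\rank\mathsf H_0\in\{1,2,\dots,\infty\}$.
\end{definition}

The two conditions we need are the following.
\begin{itemize}
\item[(U)] $A-\mu$ is bounded below on $D(A)\cap N$, and $\At-\overline\mu$ is bounded below on $D(\At)\cap\Nt$.
\item[(T)] Every neighbourhood of $\mu$ contains a connected component of $\sigma(A_B)$ or a point of $\partial\sigma(A_B)\setminus\Sigma$.
\end{itemize}
Since $\ker(A-\mu)\subseteq N$ and $\ker(\At-\overline\mu)\subseteq\Nt$, condition (U) implies the unique continuation hypothesis of \cite{BMNW}, namely
\begin{equation}\label{uc}
\ker(A-\mu)=\ker(\At-\overline\mu)=\{0\}.
\end{equation}

\begin{lemma}\label{estimate}
Each $\zeta\notin\Sigma$ has a neighbourhood in which $\|R_\lambda\|\leq\mathrm{const}\,(1+\|M_B(\lambda)\|)$ for $\lambda\in\rho(A_B)$.
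\end{lemma}

\begin{proof}
Near $\zeta$ the operators $A-\lambda$ and $\At-\overline\lambda$ have a common lower bound $\delta>0$. Given $f\in H$, there is therefore $v$ with $(\At^*-\lambda)v=f$ and $\|v\|\leq\|f\|/\delta$. Then $u=R_\lambda f=v-S_\lambda\Gamma v$, so
\[
\|\Gamma_2u\|=\|\Gamma_2v-M_B(\lambda)\Gamma v\|\leq\mathrm{const}\,(1+\|M_B(\lambda)\|)\|f\|.
\]
By the open mapping theorem there is $u_1\in D(A_B)$ with $\Gamma_2u_1=\Gamma_2u$ and graph norm at most $\mathrm{const}\,\|\Gamma_2u\|$. Now $u-u_1\in D(A)$, and hence $\delta\|u-u_1\|\leq\|f\|+\|(A_B-\lambda)u_1\|$.
\end{proof}

\begin{lemma}\label{riesz}
Let $\sigma_0$ be a compact, relatively open subset of $\sigma(A_B)$, with Riesz projection $P$. Put $T=A_B|_{PH}$, $b_0=(T-\lambda_0)PS_{\lambda_0}$ and $c_0=\Gamma_2|_{PH}$. Then $PS_\lambda=(T-\lambda)^{-1}b_0$, and for $a$ holomorphic near $\sigma_0$,
\begin{equation}\label{moments}
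c_0\,a(T)\,b_0=-\frac1{2\pi i}\int_\gamma a(\lambda)M_B(\lambda)\,d\lambda ,
\end{equation}
where the cycle $\gamma\subset\rho(A_B)$ closely surrounds $\sigma_0$. Moreover $PN\subseteq N$, and $N\cap PH$ is a $T$-invariant subspace of $D(A)$.
\end{lemma}

\begin{proof}
The formula for $PS_\lambda$ follows from \eqref{S}. Also by \eqref{S}, $(I-P)S_\lambda$ extends holomorphically across $\sigma_0$ in the graph norm. Hence so does $M_B(\lambda)-c_0(T-\lambda)^{-1}b_0$, which gives \eqref{moments}.

The identity $(\lambda-\zeta)C_\zeta R_\lambda=C_\lambda-C_\zeta$ and continuity in $\zeta$ give $R_\lambda N\subseteq N$. Integrating over $\gamma$, we see that $N$ is invariant under $P$ and $TP$. Finally $\Gamma_2Px=-\frac1{2\pi i}\int_\gamma C_\lambda x\,d\lambda=0$ for $x\in N$.
\end{proof}

\begin{theorem}\label{main}
For $\mu\in\partial\sigma(A_B)$ the following are equivalent.
\begin{enumerate}
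\item $\mu$ is a pole of the resolvent of $A_B$, and \eqref{uc} holds.
\item $M_B$ is meromorphic at $\mu$, and {\rm(U)} and {\rm(T)} hold.
\end{enumerate}
In this case $\mu$ is a pole of $M_B$ of the same order as for the resolvent, and the Riesz projection $P$ at $\mu$ satisfies
\begin{equation}\label{ranks}
\rank\,(A_B-\mu)^kP=\rank\mathsf H_k\qquad(k\geq0).
\end{equation}
In particular, under {\rm(U)} and {\rm(T)}, $\mu$ is an isolated eigenvalue of finite algebraic multiplicity if and only if it is a pole of $M_B$ of finite multiplicity. The multiplicities then agree, and there are $\rank\mathsf H_k-\rank\mathsf H_{k+1}$ Jordan blocks of size greater than $k$.
\end{theorem}

\begin{proof}
Assume (1). Then (T) is clear, and $M_B$ is meromorphic at $\mu$ by \eqref{S}. Apply Lemma \ref{riesz} with $\sigma_0=\{\mu\}$. As $T-\mu$ is nilpotent, a non-zero $N\cap PH$ would contain an eigenvector of $A$, contrary to \eqref{uc}. So $N\subseteq\ker P$, where $A_B-\mu$ is bounded below. The same argument for $A_B^*$ completes (U).

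Assume (2). Let $\delta$ be a lower bound for both operators in (U). Choose a disc $U$ of radius less than $\delta$ on which the series $\sum_{j\geq-n}M_j(\lambda-\mu)^j$ represents $M_B$, with $n\geq0$ minimal.

We claim that $U$ contains a component of $\sigma(A_B)$. The resolvent is unbounded near each point of $\partial\sigma(A_B)$, so Lemma \ref{estimate} gives $\partial\sigma(A_B)\cap U\subseteq\Sigma\cup\{\mu\}$. By (T), either the claim holds or $\mu\notin\Sigma$. In the latter case a small punctured disc about $\mu$ misses $\partial\sigma(A_B)$ and meets $\rho(A_B)$. It therefore lies in $\rho(A_B)$, and $\{\mu\}$ is a component.

A compact component of a locally compact space has arbitrarily small compact open neighbourhoods. So there is a non-empty $\sigma_0\subset U$ as in Lemma \ref{riesz}. The spectral radius of $D=T-\mu$ is less than $\delta$, whereas $\|D^jx\|\geq\delta^j\|x\|$ for $x\in N\cap PH$. Hence $N\cap PH=\{0\}$, and likewise $\Nt\cap P^*H=\{0\}$. The second equality says that the ranges of $PS_\lambda=(T-\lambda)^{-1}b_0$, $\lambda\in\rho(A_B)$, span a dense subspace of $PH$.

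For $\zeta\in\rho(A_B)$ take $a(\lambda)=(\lambda-\mu)^n(\lambda-\zeta)^{-1}$ in \eqref{moments}. The integrand extends holomorphically to $U\setminus\{\zeta\}$, so $C_\zeta D^nb_0=0$. Thus $\Ran D^nb_0\subseteq N\cap PH=\{0\}$, and by density $D^n=0$. Since $P\neq0$, we get $n\geq1$ and $\sigma_0=\{\mu\}$. This proves (1).

Now \eqref{moments} gives $M_{-j-1}=-c_0D^jb_0$, so $D^{n-1}\neq0$ and the orders agree. Also
\[
\mathsf H_k=-\operatorname{col}\,(c_0D^i)_{i<n}\;D^k\;\operatorname{row}\,(D^jb_0)_{j<n}.
\]
Since $(T-\lambda)^{-1}=-\sum_{j<n}D^j(\lambda-\mu)^{-j-1}$, the row has dense range and the kernel of the column lies in $N\cap PH=\{0\}$. This proves \eqref{ranks}.
\end{proof}

\begin{remark}
If $\mu\notin\Sigma$, then (U) and (T) hold trivially. This is the case when $\mu\in\rho(A_C)$ for some $C$, so Theorem \ref{main} contains Theorems 4.4 and 4.10 of \cite{BMNW}. Condition (U) also holds for every simple triplet. Condition (T) holds, for instance, at every point of a totally disconnected spectrum, and at every limit of isolated spectral points.
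\end{remark}

\section{A Hilbert space of singular parts}

From now on all Hilbert spaces are separable and the boundary spaces are non-zero. A prime denotes a dual space or a transposed operator.

Let $L\subset\C$ be compact and non-empty, with open $\eps$-neighbourhood $L_\eps$. For a Hilbert space $\cV$ we use three spaces.
\begin{itemize}
\item $\cO(\cV)$ consists of the germs on $L$ of holomorphic $\cV$-valued functions, and $\cO=\cO(\C)$.
\item $\cO_\eps(\cV)\subset\cO(\cV)$ is the Hilbert space of square integrable holomorphic functions on $L_\eps$, with norm $\|\cdot\|_\eps$.
\item $\cG(\cV)$ is the Fr\'echet space of holomorphic functions $\C\setminus L\to\cV$ which vanish at infinity.
\end{itemize}
If $V\supset L$ is open and $g$ is holomorphic in $V\setminus L$, Cauchy's formula gives a unique $[g]\in\cG(\cV)$ such that $g-[g]$ extends holomorphically to $V$. The product $a\cdot g=[ag]$ makes $\cG(\cV)$ an $\cO$-module. For $g\in\cG(\cV)$ and $\psi\in\cO(\cV')$ put
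\[
\langle g,\psi\rangle=\frac1{2\pi i}\int_\gamma\psi(w)g(w)\,dw,\qquad
|g|_\eps=\sup_{\|\psi\|_\eps\leq1}|\langle g,\psi\rangle| ,
\]
where $\gamma$ closely surrounds $L$. We have $\langle g,k'/(\zeta-w)\rangle=k'(g(\zeta))$ for $k'\in\cV'$ and $\zeta\notin L$. Hence the Hilbertian seminorms $|\cdot|_\eps$, which increase as $\eps$ decreases, define the topology of $\cG(\cV)$. The \emph{weak topology} is the one defined by the functionals $\langle\cdot,\psi\rangle$; countably many of them separate points.

For a node with $\sigma(R)\subseteq L$ and transfer function $F$, define
\[
\Psi x=c(\cdot-R)^{-1}x,\qquad \Pt\eta=b'(\cdot-R')^{-1}\eta,\qquad
\beta\varphi=\frac1{2\pi i}\int_\gamma(w-R)^{-1}b\varphi(w)\,dw,
\]
for $x\in H$, $\eta\in H'$ and $\varphi\in\cO(\cH)$. The resolvent identity gives
\begin{equation}\label{psi}
\Psi a(R)x=a\cdot\Psi x,\qquad \Psi\beta\varphi=[F\varphi],\qquad \eta(\beta\varphi)=\langle\Pt\eta,\varphi\rangle .
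\end{equation}
In particular, $\Pt$ is injective if and only if $\beta$ has dense range. By \eqref{transfer}, a triplet is simple if and only if $\Psi$ and $\Pt$ are injective for its node, with $L=\sigma(R)$.

The next proposition produces a node which avoids prescribed sets on both sides at once.

\begin{proposition}\label{avoid}
Let $\Phi:\C\setminus L\to\cL(\cU,\cV)$ be holomorphic and vanish at infinity. Put $J\varphi=[\Phi\varphi]$ for $\varphi\in\cO(\cU)$ and $\Jt\psi=[\Phi'\psi]$ for $\psi\in\cO(\cV')$. Let $Q\subset\cG(\cV)$ and $\Qt\subset\cG(\cU')$ be countable unions of weakly closed sets, disjoint from $\Ran J$ and $\Ran\Jt$ respectively. Then there is a node with $\sigma(R)\subseteq L$ and transfer function $\Phi$ on $\C\setminus L$, such that $\Psi$ and $\Pt$ are injective and
\[
Q\cap\Ran\Psi=\emptyset,\qquad \Qt\cap\Ran\Pt=\emptyset .
\]
\end{proposition}

\begin{proof}
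Note that $\langle J\varphi,\psi\rangle=\langle\Jt\psi,\varphi\rangle$, and that this form is bounded on every $\cO_\eps(\cU)\times\cO_\delta(\cV')$. We shall choose numbers $\eps_1>\delta_1>\eps_2>\delta_2>\dots\to0$ and $r_n,s_n>0$ with $s_{n+1}\leq s_n/2$. Given these, put
\[
p_n(g)^2=\inf_{\varphi\in\cO_{\eps_n}(\cU)}\Bigl(s_n^2\|\varphi\|_{\eps_n}^2+r_n^2\,|g-J\varphi|_{\delta_n}^2\Bigr),\qquad
\|g\|^2=\sum_{n\geq1}p_n(g)^2 .
\]

\emph{Step 1: the node.} Each $p_n$ is a quotient of a Hilbertian seminorm, so it is Hilbertian. It is equivalent to $|\cdot|_{\delta_n}$, and $p_n\leq r_n|\cdot|_{\delta_n}$. Hence $\{g:\|g\|<\infty\}$ is a Hilbert space continuously embedded in $\cG(\cV)$. Since $p_n(J\varphi)\leq s_n\|\varphi\|_\eps$ when $\eps_n\leq\eps$, the map $J$ is bounded from each $\cO_\eps(\cU)$ into this space. Let $H$ be the closure of $\Ran J$ in it.

If $a$ is holomorphic on $L_{\eps_m}$ and $|a|\leq\alpha$ there, then $p_n(a\cdot g)\leq\alpha p_n(g)$ for $n\geq m$. The finitely many $p_n$ with $n<m$ are dominated by a multiple of $p_m$. So every $a\in\cO$ acts boundedly on $H$. Define
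\[
Rg=w\cdot g,\qquad bu=\Phi u,\qquad cg=\frac1{2\pi i}\int_\gamma g(w)\,dw .
\]
Then $\sigma(R)\subseteq L$ and $c(\zeta-R)^{-1}g=g(\zeta)$ for $\zeta\notin L$. Thus the transfer function is $\Phi$, and $\Psi$ is the inclusion of $H$ in $\cG(\cV)$. By \eqref{psi}, $\beta=J$, so $\Pt$ is injective.

Write $Q$ and $\Qt$ as increasing unions of weakly closed sets $Q_n$ and $\Qt_n$. Start with $\eps_1=s_1=1$ and alternate the next two steps.

\emph{Step 2: choice of $\delta_n$ and $r_n$.} The set $E=\{J\varphi:\|\varphi\|_{\eps_n}\leq n/s_n\}$ is weakly compact and disjoint from $Q_n$. Hence there are finitely many $\psi_i\in\cO(\cV')$ such that
\[
\max_i|\langle g-g_0,\psi_i\rangle|>1\qquad(g\in Q_n,\ g_0\in E).
\]
Choose $\delta_n<\eps_n$ so that all $\psi_i$ lie in $\cO_{\delta_n}(\cV')$, and then $r_n>n\max_i\|\psi_i\|_{\delta_n}$. If $\|g\|<n$, then $p_n(g)<n$, so $|g-g_0|_{\delta_n}<n/r_n$ for some $g_0\in E$. Therefore $g\notin Q_n$. As this holds for every $n$, we obtain $H\cap Q=\emptyset$.

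\emph{Step 3: choice of $\eps_{n+1}$ and $s_{n+1}$.} Let $t_n^2=r_1^2+\dots+r_n^2$. The set $\widetilde E=\{\Jt\psi:\|\psi\|_{\delta_n}\leq nt_n\}$ is weakly compact and disjoint from $\Qt_n$. So there are finitely many $\varphi_i\in\cO(\cU)$ such that
\[
\max_i|\langle\tilde g-\tilde g_0,\varphi_i\rangle|>1\qquad(\tilde g\in\Qt_n,\ \tilde g_0\in\widetilde E).
\]
Choose $\eps_{n+1}<\delta_n/2$ so that all $\varphi_i$ lie in $\cO_{\eps_{n+1}}(\cU)$, and then $s_{n+1}\leq s_n/2$ with $2ns_{n+1}\max_i\|\varphi_i\|_{\eps_{n+1}}\leq1$. Whatever the later choices,
\[
\|J\varphi\|\leq t_n|J\varphi|_{\delta_n}+2s_{n+1}\|\varphi\|_{\eps_{n+1}}\qquad(\varphi\in\cO_{\eps_{n+1}}(\cU)).
\]
Let $\eta\in H'$ with $\|\eta\|\leq n$. By the Hahn--Banach theorem, the functional $\eta(J\varphi)=\langle\Pt\eta,\varphi\rangle$ splits on $\cO_{\eps_{n+1}}(\cU)$ as $\eta_0(\varphi)+\eta_1(\varphi)$, where
\[
|\eta_0(\varphi)|\leq nt_n|J\varphi|_{\delta_n},\qquad |\eta_1(\varphi)|\leq2ns_{n+1}\|\varphi\|_{\eps_{n+1}}.
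\]
Since $\cO_{\delta_n}(\cV')$ is reflexive, $\eta_0(\varphi)=\langle J\varphi,\psi\rangle$ for some $\psi$ with $\|\psi\|_{\delta_n}\leq nt_n$. Thus $|\langle\Pt\eta-\Jt\psi,\varphi_i\rangle|\leq1$ for all $i$, and $\Pt\eta\notin\Qt_n$. Hence $\Qt\cap\Ran\Pt=\emptyset$.
\end{proof}

\section{The spectra compatible with a given $M$-function}

Let $K\neq\C$ be closed and let $M:\C\setminus K\to\cL(\cH,\cK)$ be holomorphic. Fix $\lambda_0\notin K$ and use the variable $w=(\lambda-\lambda_0)^{-1}$. Let $L$ be the image of $K\cup\{\infty\}$, so that $L$ is compact and $0\in L$. Let $L^0$ be the component of $L$ containing $0$. Put
\[
F(w)=M(\lambda)-M(\lambda_0),\qquad X=\{[F\varphi]:\varphi\in\cO(\cH)\},
\]
and let $\overline X$ be the closure of $X$ in $\cG(\cK)$. Both $X$ and $\overline X$ are $\cO$-modules, determined by $M$ and $K$.

\begin{definition}
We say that $M$ is \emph{singular at infinity} if $[F\varphi]=0$, $\varphi\in\cO(\cH)$, implies that $\varphi$ vanishes near $w=0$, and the same holds for $F'$ and $\cO(\cK')$. A point $\zeta\in L$ is \emph{removable} if
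\begin{itemize}
\item[(R1)] multiplication by $w-\zeta$ is bijective on $X$, and
\item[(R2)] for each $y\in\overline X$ there is $a\in\cO$ with $a(\zeta)=1$ and $a\cdot y\in X$.
\end{itemize}
\end{definition}

If $M$ is singular at infinity, then no $\zeta\in L^0$ is removable. Indeed, $Fh=(w-\zeta)\cdot[F\varphi]$ forces $h=(w-\zeta)\varphi$ near $0$, hence near $L^0$, and so $h=0$.

\begin{lemma}\label{module}
Assume {\rm(R2)}, and let $Z$ be a module with $X\subseteq Z\subseteq\overline X$. Then $w-\zeta$ is bijective on $Z$ if and only if it is bijective on $X$.
\end{lemma}

\begin{proof}
For $z\in Z$ take $a=1-(w-\zeta)a_1$ as in (R2). Then $z=a\cdot z+a_1(w-\zeta)\cdot z$. So $(w-\zeta)\cdot z\in X$ implies $z\in X$, and $Z=X+(w-\zeta)\cdot Z$. These two facts give the assertion.
\end{proof}

\begin{lemma}\label{necessary}
Suppose that a node satisfies \eqref{dense}, has $\sigma(R)\subseteq L$ and transfer function $F$, and that $\Psi$ and $\Pt$ are injective. Then $M$ is singular at infinity and no point of $\sigma(R)$ is removable.
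\end{lemma}

\begin{proof}
If $[F\varphi]=0$, then $\beta\varphi=0$ by \eqref{psi}. If $\varphi$ does not vanish near $0$, write $\varphi=w^j(h+w\varphi_1)$ with $h\neq0$ and $\varphi_1\in\cO(\cH)$. Then $R^j(bh+R\beta\varphi_1)=0$, contradicting \eqref{dense}. The transposed node gives the statement for $F'$.

By \eqref{psi} and the density of $\Ran\beta$, the module $Z=\Psi H$ lies between $X$ and $\overline X$. If $\zeta$ is removable, Lemma \ref{module} shows that $R-\zeta$ is bijective.
\end{proof}

\begin{theorem}\label{converse}
There is a simple boundary triplet with $\sigma(A_B)=K$ and $M_B=M$ if and only if $M$ is singular at infinity and no point of $L$ is removable.

If $\varphi\mapsto[F\varphi]$ and $\psi\mapsto[F'\psi]$ are injective, then such a triplet exists, and it can be chosen so that neither $A_B$ nor $A_B^*$ has eigenvalues.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas \ref{node} and \ref{necessary}. For sufficiency we apply Proposition \ref{avoid} to an enlarged function $\Phi$, and then discard the additional inputs and outputs. Fix a countable dense set $\Lambda\subseteq L$.

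\emph{Step 1: there is $y\in\overline X$ such that $w-\zeta$ is not bijective on $Z_1=X+\cO\cdot y$ for any $\zeta\in\Lambda$.}
Let $Y_\zeta$ be the linear space of those $y\in\overline X$ for which an $a$ as in (R2) exists. It is the union over $m$ of the sets
\[
\{y\in\overline X:\ a\cdot y=[F\varphi]\text{ for some }a,\varphi\text{ with }a(\zeta)=1,\ \|a\|_{1/m}\leq m,\ \|\varphi\|_{1/m}\leq m\}.
\]
These are closed, by Montel's theorem for $a$ and weak compactness for $\varphi$. So if (R2) fails at $\zeta$, the proper subspace $Y_\zeta$ is meagre in $\overline X$. By Baire's theorem we can choose $y$ outside $Y_\zeta$ for all such $\zeta\in\Lambda$. For these $\zeta$ we have $y\notin(w-\zeta)\cdot Z_1$, since otherwise $(1-(w-\zeta)a)\cdot y\in X$ for some $a$. For the other $\zeta\in\Lambda$, (R1) fails and Lemma \ref{module} applies.

\emph{Step 2: the enlarged function.}
A point $w_*\in L^0$ of maximal modulus lies in $\partial L$. Take distinct $w_j\notin L$ with $w_j\to w_*$. By interpolation there is an entire function of $(w-w_*)^{-1}$, say $f$, with
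\begin{gather*}
f(\infty)=0,\qquad \lim_{w\to\infty}wf(w)>\Bigl\|\lim_{w\to\infty}wy(w)\Bigr\|,\\
|f(w_j)|\geq|w_j-w_*|^{-j}\bigl(1+\|F(w_j)\|+\|y(w_j)\|\bigr).
\end{gather*}
Fix a unit vector $k_0\in\cK$ and put
\[
G(w)=f(w)I_\cK+(\cdot,k_0)\,y(w),\qquad
\Phi=\begin{pmatrix}F&G\\ fI_\cH&0\end{pmatrix}:\ \cH\oplus\cK\to\cK\oplus\cH .
\]
Thus
\[
J\varphi=([F\varphi_1+G\varphi_2],[f\varphi_1]),\qquad \Jt\psi=([F'\psi_1+f\psi_2],[G'\psi_1]).
\]
We claim that
\begin{equation}\label{key}
[F\varphi_1+G\varphi_2]=0\quad\Longrightarrow\quad\varphi_1=0\text{ and }\varphi_2=0\text{ near }L^0,
\end{equation}
and that the same holds for $\psi_1,\psi_2$ if $[F'\psi_1+f\psi_2]=0$.

Let $\varphi_1$, $\varphi_2$ and the extension of $F\varphi_1+G\varphi_2$ be holomorphic on $V\supset L$, and let $V_0$ be the component of $V$ containing $L^0$. The growth of $f$ gives $\|\varphi_2(w_j)\|\leq\mathrm{const}\,|w_j-w_*|^j$. So $\varphi_2$ has a zero of infinite order at $w_*$ and vanishes on $V_0$. Then $[F\chi_{V_0}\varphi_1]=0$, and since $M$ is singular at infinity, $\varphi_1=0$ on $V_0$. The transposed case is identical.

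\emph{Step 3: $w-\zeta$ is not bijective on $Z=\{[F\varphi_1+G\varphi_2]\}$ for any $\zeta\in\Lambda$.}
If $\zeta\in L^0$, then \eqref{key} gives $Fh\notin(w-\zeta)\cdot Z$ for $h\neq0$. If $\zeta\notin L^0$, there is an idempotent $e\in\cO$ equal to $1$ near $\zeta$ and $0$ near $L^0$. As $ef$ is holomorphic near $L$, we have $e\cdot Z=e\cdot Z_1$. Since $w-\zeta$ is bijective on $(1-e)\cdot Z_1$, Step 1 shows that it is not bijective on $e\cdot Z$, and hence not on $Z$.

Let $\Lambda_1$ be the set of $\zeta\in\Lambda$ for which $w-\zeta$ is not surjective on $Z$. For each of these fix $z_\zeta\in Z\setminus(w-\zeta)\cdot Z$.

\emph{Step 4: the sets to be avoided.}
Let $Q$ consist of all $g=(g_1,g_2)$ with one of the following properties:
\begin{itemize}
\item[(a)] $g_1=0$ and $g_2\neq0$;
\item[(b)] $g_1\neq0$ and $w\cdot g_1=Fh$ for some $h\in\cH$;
\item[(c)] $(w-\zeta)\cdot g_1=z_\zeta$ for some $\zeta\in\Lambda_1$.
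\end{itemize}
Let $\Qt$ be defined by (a) and (b), with $F'$ and $\cK'$ in place of $F$ and $\cH$. These are countable unions of weakly closed sets. Indeed, the sets $\{Fh:\|h\|\leq m\}$ are weakly compact, and $g_i\neq0$ is a countable union of conditions of the form $|\langle g_i,\psi\rangle|\geq1/m$.

Let $g=J\varphi$. If $g_1=0$, then $\varphi_1$ vanishes near $w_*$ by \eqref{key}, so $g_2=0$. This excludes (a). If $w\cdot g_1=Fh$, then \eqref{key} gives $w\varphi_1=h$ and $\varphi_2=0$ near $L^0$. So $h=0$, and $\varphi_1,\varphi_2$ vanish near $L^0$. Then $g_1=e\cdot g_1$ for an idempotent $e$ vanishing near $0$, whence $g_1=(e/w)\cdot(w\cdot g_1)=0$. This excludes (b). Property (c) is excluded by the choice of $z_\zeta$.

For $\Jt\psi$, (b) is excluded in the same way. As for (a), suppose that $[F'\psi_1+f\psi_2]=0$. Then $\psi_1,\psi_2$ vanish near $L^0$, so $[f\psi_1]=0$ and $[F'\psi_1]=0$. For every $a\in\cO$ the functional $\langle\cdot,a\psi_1\rangle$ therefore vanishes on $X$, and hence at $y$. This means that the scalar function $\psi_1(w)y(w)$ extends across $L$. Thus $[G'\psi_1]=0$, as required.

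\emph{Step 5: the triplet.}
Proposition \ref{avoid} gives a node $(R,\hat b,\hat c)$ for $\Phi$. Write $\hat b=(b,b_2)$ and $\hat c=(c,c_2)^{\mathsf T}$. The node $(R,b,c)$ has transfer function $F$, and its maps $\Psi$ and $\Pt$ are the first components of those of $(R,\hat b,\hat c)$. They are injective because (a) is avoided.

We have $\hat c\hat b=\lim_{w\to\infty}w\Phi(w)$. By the choice of $f$, the entries $c_2b$ and $cb_2$ are invertible. So $b$ is bounded below and $c$ is surjective.

If $Rx=bh$, then $w\cdot\Psi x=Fh$. Since (b) is avoided, $x=0$, and then $h=0$. The transposed argument completes \eqref{dense}.

Finally $Z\subseteq\Psi H$ by \eqref{psi}. For $\zeta\in\Lambda_1$ the operator $R-\zeta$ is not surjective, since (c) is avoided. For the other $\zeta\in\Lambda$ it is not injective, by Step 3. Hence $\sigma(R)=L$. Lemma \ref{node}, with $M_B(\lambda_0)=M(\lambda_0)$, now provides the triplet.

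\emph{Step 6: the last assertion.}
Under the injectivity hypothesis $M$ is singular at infinity, and $Fh\notin(w-\zeta)\cdot X$ for all $h\neq0$ and $\zeta\in L$. So no point is removable and we may take $y=0$. Add to $Q$ all $g$ with $g_1=k/(w-\zeta)$ for some $k\neq0$ and $\zeta\in L$, and enlarge $\Qt$ likewise. This is again a countable union of weakly closed sets, because $\{k/(w-\zeta):\|k\|\leq m,\ \zeta\in L\}$ is weakly compact.

The new set misses $\Ran J$. For if $g_1=[F\varphi_1+f\varphi_2]$ and $(w-\zeta)\cdot g_1=0$, then \eqref{key} gives $[f\varphi_2]=0$. Injectivity then gives $(w-\zeta)\varphi_1=0$, so $g_1=0$. The same holds for $\Jt$.

By Liouville's theorem, an eigenvector $x$ of $R$ has $\Psi x=k/(w-\zeta)$ with $k\neq0$, and similarly for $R'$. So neither operator has eigenvalues.
\end{proof}

In particular, when $K\cup\{\infty\}$ is connected, singularity at infinity is the only restriction on $M$. In general, removability is a condition on the range of the Hankel operator $\varphi\mapsto[F\varphi]$. In finite dimensions it becomes explicit.

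\begin{corollary}\label{finite}
Let $\dim\cH<\infty$. There is a simple triplet with $\sigma(A_B)=K$ and $M_B=M$ if and only if $M$ is singular at infinity and
\begin{itemize}
\item[(P)] whenever $M$ extends meromorphically across a compact, relatively open subset of $K$, every point of that subset is a pole of the extension.
\end{itemize}
\end{corollary}

\begin{proof}
Here $X$ is generated by finitely many elements $x_i$. If $\zeta$ is removable, then $x_i=(w-\zeta)\sum_ja_{ij}\cdot x_j$. So $a=\det(I-(w-\zeta)(a_{ij}))$ satisfies $a(\zeta)=1$ and $a\cdot X=0$. Conversely, the existence of such an $a$ implies (R1) and (R2). Thus $\zeta$ is removable if and only if $aF$ extends holomorphically across $L$ for some $a\in\cO$ with $a(\zeta)=1$.

Given such an $a$, let $V_0$ be the component containing $\zeta$ of a neighbourhood of $L$ on which $a$ and $aF$ are holomorphic. Then $F$ is meromorphic on $V_0$ and holomorphic at $\zeta$. If $M$ is singular at infinity, then $0\notin V_0$, so $V_0\cap L$ violates (P). Conversely, suppose that (P) fails for some subset, at a point $\zeta$. Take for $a$ a polynomial cancelling the poles near that subset, normalised by $a(\zeta)=1$, and $a=0$ near the rest of $L$.
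\end{proof}

\begin{remark}
For scalar $M$, singularity at infinity means that $M$ does not extend meromorphically across any compact, relatively open subset of $K\cup\{\infty\}$ containing $\infty$.

In infinite dimensions (P) is not enough. Let $T=T^*$ have spectrum $[0,1]$, and take $M(\lambda)=(T-\lambda)^{-1}+e^\lambda I$ and $K=[0,2]$. Then $M$ is singular at infinity and satisfies (P). If $e$ is the idempotent of the image of $K$, then $e\cdot X=\{(w-(T-\lambda_0)^{-1})^{-1}h:h\in\cH\}$ is closed, and the image of $\lambda=2$ is removable.
\end{remark}

We can now show that (T) is optimal.

\begin{corollary}\label{sharp}
Let $K\subset\C$ be closed and $\mu\in\partial K$. The following are equivalent.
\begin{enumerate}
\item For every simple triplet with $\sigma(A_B)=K$, if $\mu$ is a pole of $M_B$, then it is an isolated eigenvalue of $A_B$.
\item Every neighbourhood of $\mu$ contains a component of $K$.
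\end{enumerate}
If {\rm(2)} fails, then for every $n\geq1$ there is a simple triplet with $\cH=\cK=\C$ such that $\sigma(A_B)=\Sigma=K$, the operator $A_B$ has no eigenvalues, and $M_B$ has a pole of order $n$ at $\mu$.
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (2) implies (1). Suppose that (2) fails, and work on the Riemann sphere with $\widehat K=K\cup\{\infty\}$. Let $K_\infty$ be the component of $\infty$ in $\widehat K$. Since $K\neq\C$, it has a boundary point other than $\mu$. Choose a disc $U$ about $\mu$ which excludes this point and contains no component of $K$. Put $\Delta=\partial\widehat K\setminus U$.

Every non-empty compact, relatively open subset of $\widehat K$ meets $\Delta$. If it contains $\infty$, this is because it contains $K_\infty$. Otherwise it is a union of components of $K$, and its farthest point from $\mu$ lies in $\Delta$.

Choose distinct $\lambda_j\in\C\setminus K$ such that the even and the odd subsequences both have $\Delta$ as their set of limit points. By the interpolation theorem \cite[Theorem 15.13]{Rud}, there is a function $M$, holomorphic on the complement of $\Delta\cup\{\mu\}$, with a pole of order $n$ at $\mu$ and $M(\lambda_j)=(-1)^j$. Its restriction to $\C\setminus K$ has no meromorphic extension to a neighbourhood of any point of $\Delta$.

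If $[F\varphi]=0$ with $\varphi\neq0$, then $F$ would extend meromorphically across a non-empty compact, relatively open subset of $L$. This is impossible, so the last part of Theorem \ref{converse} applies. For $\lambda\in K$ the range of $A_B-\lambda$ is then dense and not closed. Since $A_B$ is a one-dimensional extension of $A$, it follows that $\lambda\in\Sigma$.
\end{proof}

\begin{corollary}\label{ray}
Given any simple triplet and any closed half-line $\ell\subset\C$, there is a simple triplet with the same boundary spaces, with spectrum $K=\sigma(A_B)\cup\ell$, and with $M$-function $M_B|_{\C\setminus K}$.
\end{corollary}

\begin{proof}
Take $\lambda_0\notin K$. Since $\C\setminus K$ is dense in $\rho(A_B)$, the maps $\Psi$ and $\Pt$ of the given triplet remain injective for the larger set $L$. By Lemma \ref{necessary}, $M_B|_{\C\setminus K}$ is singular at infinity and no point of $\sigma(R)$ is removable. The remaining points of $L$ lie in $L^0$, so they are not removable either.
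\end{proof}

Taking $\ell$ through a pole, we see that no property of the $M$-function alone can ensure that the pole is isolated in the spectrum.

\section{Application to a Schr\"odinger operator}

The operators constructed above are abstract. We finish with a differential operator for which (T) cannot be omitted. The continuation of the $M$-function uses the idea of complex scaling \cite{AC}.

Let $q(x)=e^{i\sqrt{x+1}}$. In $L^2(0,\infty)$ let $A=-d^2/dx^2+q$ and $\At=-d^2/dx^2+\overline q$, both on $H^2_0(0,\infty)$. Put $\Gamma_1u=\Gt_1u=u'(0)$ and $\Gamma_2u=\Gt_2u=u(0)$ for $u\in H^2(0,\infty)$.

\begin{proposition}
For all $\mu$ outside a discrete subset of the arc $\{|\mu|=1,\ \mathrm{Re}\,\mu<0\}$ there is $B\in\C$ such that the triplet is simple and $\mu$ is a pole of $M_B$, but $\mu$ is not isolated in $\sigma(A_B)$.
\end{proposition}

\begin{proof}
Let $\Pi=\{\lambda:\dist(\lambda,[0,\infty))\leq1\}$. Each point of $\Pi$ has the form $k^2+e^{i\theta}$ with $k,\theta$ real. Since $q'\to0$ and $q$ takes each value $e^{i\theta}$ at arbitrarily large $x$, cut-off plane waves show that $\Pi\subseteq\Sigma$. The Dirichlet extension $A_D$ satisfies $\|(A_D-\lambda)^{-1}\|\leq1/\dist(\lambda,\Pi)$. For $\lambda\notin\Pi$ let $m(\lambda)=u'(0)$, where $u\in\ker(\At^*-\lambda)$ and $u(0)=1$. Then $m$ is holomorphic, $\lambda\in\rho(A_B)$ exactly when $m(\lambda)\neq B$, and $M_B=(m-B)^{-1}$.

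Write $\lambda=-\kappa^2$. On the ray $\arg x=\pi/4$ the potential is integrable. So for $|\arg\kappa|<\pi/4$ the equation $u''=(q+\kappa^2)u$ has a Jost solution $j(x,\kappa)\sim e^{-\kappa x}$ along this ray. It is holomorphic in $\kappa$, and up to a factor it is the only solution decaying there.

For real $\kappa\geq2$ consider
\[
v(x)=-\int_0^\infty e^{-2\kappa t}\bigl(q(x+t)-v(x+t)^2\bigr)\,dt .
\]
As $|q|\leq1$ for $\mathrm{Im}\,x\geq0$, the right hand side is a contraction on the unit ball of the bounded continuous functions on the closed upper half-plane which are holomorphic inside. Its fixed point satisfies $|v|\leq1/2$ and $v'-2\kappa v+v^2=q$. Therefore $u=\exp(-\kappa x+\int_0^xv)$ solves the differential equation, and it decays exponentially on both rays $\arg x=0$ and $\arg x=\pi/4$. Hence
\[
m(-\kappa^2)=-\kappa+v(0)=j'(0,\kappa)/j(0,\kappa)\qquad(\kappa\geq2).
\]
So $m$ is not constant, and it extends meromorphically from the connected set $\{\mathrm{Re}\,\lambda<0\}\setminus\Pi$ to the left half-plane. If $\mu$ is a point of the arc which is not a pole of this extension, put $B=m(\mu)$. Then $\mu\in\partial\sigma(A_B)$ is a pole of $M_B$, and it is not isolated because $\Pi\subseteq\sigma(A_B)$.

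It remains to prove simplicity. Let $g\in N$, and let $u_\lambda$ solve $-u''+(q-\lambda)u=g$ with $u(0)=u'(0)=0$. For each $t>0$, $u_\lambda$ is an entire $L^2(0,t)$-valued function of order at most $1/2$. For $\lambda\in\rho(A_B)$ we have $R_\lambda g\in D(A)$, so $u_\lambda=(A_D-\lambda)^{-1}g$. Hence $\|u_\lambda\|_{L^2(0,t)}\leq\|g\|/\dist(\lambda,\Pi)$ outside $\Pi$. By the Phragm\'en--Lindel\"of and Liouville theorems $u_\lambda=0$, so $g=0$. Complex conjugation gives $\Nt=\{0\}$.
\end{proof}

\end{document}
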